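# Specialization of torsion one-cycles on a quotient of an abelian fourfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit fourfold over $\mathbb Z[1/210]$ gives a short proof of Schoen's theorem that specialization need not be injective on torsion in the Chow group.

Let $S$ be a regular, integral, affine scheme of finite type over $\mathbb Z$, and let $f:\mathcal V\to S$ be smooth and projective with geometrically connected fibers of dimension $n$. Write $V_{\bar\eta}$ for the geometric generic fiber and $V_{\bar s}$ for the geometric fiber over a closed point $s$. For a prime $l$ invertible on $S$, specialization gives a homomorphism on $l$-power torsion,
$$\sigma^r_{\bar s}:CH^r(V_{\bar\eta})[l^\infty]\longrightarrow CH^r(V_{\bar s})[l^\infty].\tag{1}$$
This map is injective for $r\in\{1,2,n\}$ [Sch, Proposition]. Schoen proved that there exist $f$ and $l$ for which it fails to be injective for every $r$ with $2<r<n$ and every closed point $s$ [Sch, Theorem]. Rosenschon and Srinivas later gave examples for almost every $l$ [Ro-Sr]. Schoen's proof rests on three substantial results: the non-divisibility of a Ceresa cycle, obtained by the $p$-adic method of [Bl-Es]; an injectivity theorem for exterior products [Sch2]; and Soulé's theorem on cycles over finite fields [So].

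This note proves the theorem without any of them. It needs only basic properties of Chow groups and the fact that an elliptic curve over $\bar{\mathbb F}_p$ has an endomorphism which is not an integer. We take $l=2$ and $S=\operatorname{Spec}\mathbb Z[1/210]$. The last section, which is not needed for the theorem, adapts the example to an arbitrary prime $l$.

Several ideas come from earlier work. Schoen makes his cycles vanish by writing them as products of a torsion class and a divisible class, and we do the same. Detecting a cycle through the degrees of curves on a singular fiber is Kollár's method, which Soulé and Voisin applied to torsion cycles [So-Vo]. Elliptic curves are degenerated to nodal cubics for similar purposes by Gabber (see [Co]) and by Benoist and Ottem [Be-Ot]. Schreieder [Schr] and Alexandrou [Al] detect products with torsion divisor classes by degenerating a surface. The use of cycles lying over the $2$-torsion points of an abelian threefold was suggested by the Kummer threefolds of Diaz [Di].

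## The specialization homomorphism

Only one-dimensional bases occur below. For a quasi-projective scheme $\mathcal Z$ over a discrete valuation ring, not necessarily smooth or proper, there is a homomorphism from the Chow group of the generic fiber to that of the special fiber [Fu, 20.3]. It sends the generic fiber of a flat closed subscheme to the special fiber of that subscheme, and it is compatible with extension of the valuation ring.

Suppose the ring is the local ring of a number field at a prime above $p$. Choosing a place of $\bar{\mathbb Q}$ above this prime and passing to the limit gives
$$\sigma_p:CH_d(Z_{\bar{\mathbb Q}})\longrightarrow CH_d(Z_{\bar{\mathbb F}_p}).$$
In the smooth projective case, (1) is by definition the restriction of $\sigma_p$ to $l$-power torsion. We shall also use $\sigma_p$ at primes of bad reduction.

## Construction of the fourfold

Consider the projective plane cubics over $\mathbb Z[1/2]$ with affine equations
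$$E:\ y^2=x(x-3)(x-10),\qquad\qquad Y:\ v^2=u^3-u.$$
The curve $Y$ is smooth over $\mathbb Z[1/2]$, and $E$ is smooth over $S=\operatorname{Spec}\mathbb Z[1/210]$. Let $\Phi$ be the set of four sections of $E$ consisting of the origin $0$ and the points $(e,0)$ for $e=0,3,10$. On each smooth geometric fiber, $\Phi=E[2]$.

Let $G=\mathbb Z/2$ act on $E$ by $y\mapsto -y$, and on $Y$ by the translation $\theta$ by $(0,0)$. The diagonal action on $E^3\times Y$ is free. Hence the quotient
$$q:E^3\times Y\longrightarrow X:=(E^3\times Y)/G$$
is finite étale and commutes with base change. The scheme $X$ is projective over $\mathbb Z[1/2]$. Over $S$ it is smooth, with geometrically connected fibers of dimension four.

Put $Y'=Y/G$. For $(a,b,c)\in\Phi^3$, the subscheme
$$C(a,b,c)=(\{(a,b,c)\}\times Y)/G$$
is a section of the projection $X\to Y'$. We use the same symbol for its fibers and their classes. These subschemes are flat over $\mathbb Z[1/2]$, so $\sigma_p(C(a,b,c))=C(a,b,c)$ for every odd prime $p$.

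## The main result

**Theorem.** *Let $n\ge4$, $l=2$, $S=\operatorname{Spec}\mathbb Z[1/210]$ and $\mathcal V=X_S\times\mathbb P^{n-4}$. For every $r$ with $2<r<n$ and every closed point $s\in S$, the map $\sigma^r_{\bar s}$ is not injective.*

*Proof.* For a map $\varphi:\Phi\to\Phi$ and a point $b\in\Phi$, define
$$z(\varphi,b)=\sum_{a\in\Phi}\big(C(a,\varphi(a),b)-C(a,\varphi(a),0)\big).$$
We shall see that this cycle vanishes on any smooth fiber where $\varphi$ comes from an endomorphism of $E$. In characteristic zero it will be detected by a parity count at one of the primes $3,5,7$.

**Lemma 1.** *Let $k$ be an algebraically closed field of characteristic different from $2,3,5,7$.*

*(i) The class $2C(a,b,c)\in CH_1(X_k)$ is independent of $(a,b,c)$. In particular $2z(\varphi,b)=0$.*

*(ii) If $\varphi$ is the restriction of an endomorphism of $E_k$, then $z(\varphi,b)=0$ in $CH_1(X_k)$.*

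*Proof.* Work over $k$. Let $q':E\times Y\to B=(E\times Y)/G$ be the quotient map, and put $D_a=(\{a\}\times Y)/G$ for $a\in\Phi$. Since $q'$ is étale, the divisor of a function on $B$ can be read off on $E\times Y$.

(i) For $a=(e,0)$, the invariant function $x-e$ has divisor $2D_a-2D_0$ on $B$. Fixing two of the three coordinates of $E^3$ at points of $\Phi$ embeds $B$ in $X$. Thus changing one entry of $(a,b,c)$ does not change $2C(a,b,c)$.

(ii) Choose $h\in k(Y)^*$ with $\theta^*h=-h$. Its divisor is invariant and $\theta$ has no fixed points, so $\operatorname{div}(h)=\xi+\theta\xi$ for a divisor $\xi$ of degree zero. The function $yh$ is invariant, and on $B$
$$\operatorname{div}(yh)=\sum_{a\in\Phi}D_a-4D_0+q'_*(E\times\xi).\tag{2}$$
Denote the endomorphism also by $\varphi$, and let $\Gamma\subset E^2$ be its graph. For $c\in\Phi$, the map $(P,Q)\mapsto(P,\varphi(P),c,Q)$ is equivariant, so it induces $j_c:B\to X$. Applying $j_{b*}-j_{0*}$ to (2) gives
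$$0=z(\varphi,b)-4\big(C(0,0,b)-C(0,0,0)\big)+q_*\big(\Gamma\times([b]-[0])\times\xi\big)$$
in $CH_1(X)$. The middle term vanishes by (i). The last term vanishes because $[b]-[0]$ is killed by $2$ in $\operatorname{Pic}^0(E)$, while $\xi$ is divisible by $2$ in $\operatorname{Pic}^0(Y)$. $\square$

**Lemma 2.** *For each non-zero $t\in\Phi$ there is a homomorphism $\delta_t:CH_1(X_{\bar{\mathbb Q}})\to\mathbb Z/2$ such that $\delta_t(C(a,b,c))=1$ if and only if $a,b,c\in\{0,t\}$.*

*Proof.* Write $t=(e,0)$, and take $p=7,5,3$ for $e=0,3,10$ respectively. Over $\bar{\mathbb F}_p$ the curve $E$ becomes the nodal cubic
$$y^2=(x-d)^2(x-e),\qquad d\ne e.$$
The sections $0$ and $t$ pass through its smooth locus $E^\circ$, and the other two pass through the node. The function $w=y/(x-d)$ identifies $E^\circ$ with $\mathbb P^1\setminus\{\gamma,-\gamma\}$, where $\gamma^2=d-e\neq0$. The group $G$ acts by $w\mapsto-w$.

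The open subset $U=((E^\circ)^3\times Y)/G$ of $X_{\bar{\mathbb F}_p}$ is therefore also open in the projective variety
$$\bar U=((\mathbb P^1)^3\times Y)/G.$$
The complement $\bar U\setminus U$ is the union of the three divisors $\{w_i=\pm\gamma\}/G$. Since $G$ exchanges $\gamma$ and $-\gamma$, each of them is isomorphic to $(\mathbb P^1)^2\times Y$, and its projection to $Y'$ factors through the double cover $Y\to Y'$. So every curve in $\bar U\setminus U$ has even degree over $Y'$. By the exact sequence [Fu, 1.8]
$$CH_1(\bar U\setminus U)\to CH_1(\bar U)\to CH_1(U)\to0,$$
the push-forward $CH_1(\bar U)\to CH_1(Y')=\mathbb Z$ induces a homomorphism $CH_1(U)\to\mathbb Z/2$. Define $\delta_t$ to be the composite
$$CH_1(X_{\bar{\mathbb Q}})\xrightarrow{\ \sigma_p\ }CH_1(X_{\bar{\mathbb F}_p})\longrightarrow CH_1(U)\longrightarrow\mathbb Z/2 .$$
If $a,b,c\in\{0,t\}$, the reduction of $C(a,b,c)$ lies in $U$ and has degree one over $Y'$. Otherwise it does not meet $U$. $\square$

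**Choice of the cycle.** Let $s\in S$ be a closed point. The ring $R=\operatorname{End}(E_{\bar s})$ is a free $\mathbb Z$-module of rank $2$ or $4$ [Sil, V.3.1]. An endomorphism which kills $E[2]$ is divisible by $2$ [Sil, III.4.11]. If every endomorphism acted on $E[2]$ as a scalar, we would have $R=\mathbb Z+2R$, which contradicts the rank. So some $\varphi\in R$ is not scalar on $E[2]=\Phi$, and some non-zero $t\in\Phi$ is not an eigenvector of $\varphi$. This means that
$$b:=\varphi(t)\notin\{0,t\}.$$

Let $z\in CH^3(X_{\bar{\mathbb Q}})$ be the class of $z(\varphi|_\Phi,b)$. By Lemma 1, $2z=0$ and $z$ specializes to zero at $s$. Of the eight curves appearing in $z$, only $C(0,0,0)$ has all three entries in $\{0,t\}$. Hence $\delta_t(z)=1$ and $z\ne0$.

Finally, for $2<r<n$ let $L\subset\mathbb P^{n-4}$ be a linear subspace of codimension $r-3$. The class $z\times L\in CH^r(V_{\bar\eta})$ is killed by $2$ and specializes to zero. It is non-zero by the projective bundle formula [Fu, 3.3]. $\square$

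## Other primes

The same two steps work for any prime once $E$ is replaced by a cyclic cover of the line.

**Proposition.** *For every prime $l$ and every $n\ge4$, the conclusion of the Theorem holds for some smooth projective family over $S=\operatorname{Spec}\mathcal O_K[1/M]$, where $K$ is a number field and $l\mid M$.*

*Proof.* As above, it suffices to treat $n=4$ and $r=3$. Put $m=3l$. For each ordered pair $(I,J)$ of disjoint $l$-element subsets of $\{1,\dots,m\}$ choose a prime $p=p_{I,J}>m$, using different primes for different pairs. By the Chinese remainder theorem there are distinct integers $e_1,\dots,e_m$ such that, for each pair,
$$e_i\equiv pi\ \ (i\in I),\qquad e_i\equiv1+pi\ \ (i\in J),\qquad e_i\equiv2\ \ (i\notin I\cup J)\pmod{p^2}.$$
Let $K=\mathbb Q(Y[l])$, which contains a primitive $l$-th root of unity $\zeta$. Let $M=2l\prod_{i<j}(e_i-e_j)$, and let $H$ be the smooth projective curve over $S$ with affine equation $y^l=\prod_i(x-e_i)$.

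A generator of $G=\mathbb Z/l$ acts on $H$ by $\rho:y\mapsto\zeta y$, and on $Y$ by a translation $\theta$ of order $l$. The fixed points on $H$ are $P_i=(e_i,0)$. Define $q$, $X=(H^3\times Y)/G$ and $Y'$ as before, and let $C(a,b,c)$ be the section given by $(P_a,P_b,P_c)$. As in Lemma 1(i), the function $(x-e_c)/(x-e_{c'})$ shows that $C(a,b,c)-C(a,b,c')$ is killed by $l$ on each geometric fiber.

**The invariants.** Fix $(I,J)$ and $p=p_{I,J}$. The substitution $x=px'$, $y=py'$ gives an affine model of $H$ at $p$ whose special fiber is
$$y'^{\,l}=\kappa\prod_{i\in I}(x'-i),\qquad\kappa\ne0.$$
The closure of $P_a$ meets this fiber exactly when $a\in I$. The fiber is completed to a smooth projective curve by adding one free $G$-orbit. The substitution $x=1+px'$, $y=py'$ does the same for $J$.

Use the models for $I,J,I$ in the three factors. Restrict a cycle to the resulting open part of $X$, specialize at a prime above $p$, and take the degree over $Y'$ modulo $l$. This is well defined as in Lemma 2, because each boundary divisor maps to $Y'$ through $Y$. We obtain $\delta_{I,J}:CH_1(X_{\bar{\mathbb Q}})\to\mathbb Z/l$, with value $1$ on $C(a,b,c)$ for $(a,b,c)\in I\times J\times I$ and value $0$ on the other sections.

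**An endomorphism.** Fix a closed point $s$ and work over $\bar s$. The Jacobian $A$ of $H$ has dimension $(l-1)(m-2)/2$, and $\mathbb Z[\zeta]$ acts on it through $\rho$. Put $\lambda=1-\rho$. Every class in $A[\lambda]$ is represented by a divisor $\sum n_bP_b$ of degree zero, and such a divisor is principal exactly when all the $n_b$ are congruent modulo $l$ [Po-Sc, §6].

Let $R$ be the ring of endomorphisms of $A$ commuting with $\rho$. By Tate's theorem [Ta], Frobenius acts semisimply on $V_lA$, and the endomorphisms of $A$ defined over the finite field span its commutant. Two commuting semisimple operators on $V_lA$ have a joint commutant of dimension at least $2\dim A$. So $R$ has rank at least $m-2\ge2$ over $\mathbb Z[\zeta]$, and $R\ne\mathbb Z+\lambda R$. Since $\lambda$ is a separable isogeny, some $\varphi\in R$ is not scalar on $A[\lambda]$.

Let $\mathcal L$ be the line bundle on $H^2$ which is trivial on $H\times P_1$ and has class $\varphi(P-P_1)$ on each $P\times H$. By the seesaw principle its class is $G$-invariant. As $G$ is cyclic, $\mathcal L$ can be linearized, and by Hilbert's Theorem 90 it has a non-zero invariant rational section. Take the divisor of this section and discard all components of the form $P\times H$. The result is an invariant divisor $\Gamma$ whose intersection $\Gamma(P)$ with $P\times H$ has class $\varphi(P-P_1)$.

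Let $w_{ab}$ be the coefficient of $P_b$ in $\Gamma(P_a)$. The rest of $\Gamma(P_a)$ consists of free orbits, each linearly equivalent to $lP_1$. Hence $\varphi(P_a-P_1)\in A[\lambda]$ has coefficient vector $(w_{ab})_b$ modulo $l$.

**Vanishing at $s$.** For indices $c,c'$ to be chosen later, put
$$z=\sum_{a,b}w_{ab}\big(C(a,b,c)-C(a,b,c')\big),\qquad\tau=P_c-P_{c'}.$$
Let $y$ be the coordinate on the first factor of $H^2$. It has simple zeros at the $P_a$, and its poles form a free orbit. Therefore
$$\operatorname{div}(y|_\Gamma)=\sum_{a,b}w_{ab}(P_a,P_b)+\sum_{g\in G}g\beta$$
for some zero-cycle $\beta$ on $H^2$. Choose $h\neq 0$ with $\theta^*h=\zeta^{-1}h$ and write $\operatorname{div}(h)=\sum_{g\in G}g\xi$, so that $\deg\xi=0$. Subtracting the divisors of $yh$ on the two-cycles $(\Gamma\times P_c\times Y)/G$ and $(\Gamma\times P_{c'}\times Y)/G$ gives
$$0=z+q_*(\beta\times\tau\times Y)+q_*(\Gamma\times\tau\times\xi)\quad\text{in }CH_1(X_{\bar s}).$$
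The last term vanishes because $l\tau=0$ and $\xi$ is divisible by $l$. Since $\operatorname{Pic}^0(H)$ is divisible, $\beta$ is congruent modulo $l\,CH_0(H^2)$ to a multiple of $(P_1,P_1)$. The middle term is thus a multiple of $l\big(C(1,1,c)-C(1,1,c')\big)=0$. So $z$ vanishes on $X_{\bar s}$.

**Non-vanishing over $\bar{\mathbb Q}$.** Some $P_a-P_{a'}$ is not an eigenvector of $\varphi$. Otherwise the relations $(P_a-P_{a'})+(P_{a'}-P_{a''})=P_a-P_{a''}$ would force all the eigenvalues to agree, and $\varphi$ would be scalar on $A[\lambda]$.

For such $a,a'$, the vector $(w_{ab}-w_{a'b})_b$ is not constant modulo $l$ outside $\{a,a'\}$. So there are $b,b'\notin\{a,a'\}$ with
$$w_{ab}-w_{a'b}-w_{ab'}+w_{a'b'}\not\equiv0\pmod l.\tag{3}$$
Since $m\ge2l+2$, we may choose disjoint $(l-1)$-element sets $I_0,J_0$ avoiding $a,a',b,b'$. Form four pairs $(I,J)$ by adjoining $a$ or $a'$ to $I_0$ and $b$ or $b'$ to $J_0$. The left side of (3) is the alternating sum of the four numbers $\sum_{(i,j)\in I\times J}w_{ij}$, so one of them is non-zero modulo $l$.

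For that pair take $c\in I$ and $c'\notin I$. The formula for $z$ then defines an $l$-torsion class on $X_{\bar{\mathbb Q}}$ which specializes to zero at $s$ and satisfies $\delta_{I,J}(z)\ne0$. $\square$

**Remark.** Here $S$ is an open subset of the spectrum of a ring of integers, the case left untreated in the closing Remark of [Sch]. The cycles also differ from Schoen's in two respects. First, they are not divisible by $l$, so they are not algebraically equivalent to zero. Second, the class we exhibit in the kernel depends on $s$, although it ranges over a finite set, whereas in Schoen's example one class serves for all $s$.
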